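\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage{titlesec}
\titlelabel{\thetitle.\,\,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{\bf Orthogonal signed graphs of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Orthogonal signed graphs are classified up to degree 5, where there are boundedly many of each order. We determine how abundant they can be in higher degree. For fixed $k$, there are at most $e^{O(n)}n^{(1+\frac12\log_2k)n}$ weighing matrices of order $n$ and weight $k$, and we find the exact exponent whenever $k=2^m$ or $k=3\cdot2^m$. This includes $k=6$. The same argument determines the largest dimension of an affine family of complex Hadamard matrices of order $2^m$. We also show that for every $k\geqslant9$ it is NP-complete to decide whether a $k$-regular graph has an orthogonal signature, and undecidable whether some member of a doubly periodic family has one.
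\end{abstract}

\section{Introduction}

Let $\Gamma=(G,\sigma)$ be a {\sl signed graph}, so that $G$ is a simple graph and the {\sl signature} $\sigma$ maps its edges to $\{1,-1\}$. Its {\sl signed adjacency matrix} $A$ has the entry $\sigma(uv)$ for each edge $uv$ and zeros elsewhere. We call $\Gamma$ and $\sigma$ {\sl orthogonal} if $G$ is connected and $A^2$ is diagonal. Then $G$ is regular \cite{LMT}, so $A^2=kI$, where $k$ is the degree. Two signed graphs are {\sl switching equivalent} if their matrices are conjugate under a signed permutation matrix.

McKee and Smyth \cite{MK} classified the orthogonal signed graphs with $k\leqslant4$. Levit, Mohar and Tayfeh-Rezaie \cite{LMT} completed the case $k=5$, found several infinite families with $k=6$ and $k=8$, and raised the question of how abundant the examples of a fixed degree are. This paper treats that question for all degrees at once.

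Let $N_k(n)$ be the number of switching classes of $k$-regular orthogonal signed graphs on $n$ vertices, and let $B_k(n)$ count the bipartite ones. Their growth is measured by
\[
c_k=\limsup_{n\to\infty}\frac{\ln(1+N_k(n))}{n\ln n},\qquad
b_k=\limsup_{n\to\infty}\frac{\ln(1+B_k(n))}{n\ln n}.
\]
For comparison, the exponent for all $k$-regular graphs is $k/2-1$. Let $w_k(n)$ be the number of weighing matrices of order $n$ and weight $k$ (see Section \ref{sec:weigh}). Define
\[
\varphi(x)=\tfrac12\Bigl(m-1+\frac{x}{2^m}\Bigr)\qquad\text{for }2^m\leqslant x\leqslant2^{m+1},\quad m=0,1,2,\dots
\]
This is the piecewise linear function that agrees with $\frac12\log_2x$ at the powers of two. Constants in $O(\cdot)$ may depend on $k$.

\begin{theorem}\label{thm:count}
Let $k\geqslant4$.
\begin{enumerate}
\item[$(1)$] $w_k(n)\leqslant e^{O(n)}n^{(1+\varphi(k))n}$ and $b_k\leqslant\frac12(\varphi(k)-1)\leqslant\frac14\log_2k-\frac12$.
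\item[$(2)$] If $k=2^m$ or $k=3\cdot2^m$, then $w_k(n)\geqslant e^{-O(n)}n^{(1+\varphi(k))n}$ for all large $n$ divisible by $4$, and $b_k=\frac12(\varphi(k)-1)$.
\item[$(3)$] $b_k\leqslant c_k\leqslant\frac14\log_2k+3$.
\item[$(4)$] $b_k=c_k=0$ if $k\leqslant5$, and $b_k>0$ if $k\geqslant6$.
\end{enumerate}
\end{theorem}

For example, $b_6=\frac18$, $b_8=\frac14$, $b_{12}=\frac38$ and $b_{16}=\frac12$. The lower bounds come from randomly wired versions of the fast Fourier transform. The main point is that no other construction can do better in these degrees.

The upper bounds rest on Theorem \ref{thm:gen}, which applies to every matrix with orthogonal rows and has a second consequence. A {\sl complex Hadamard matrix} is a square matrix with entries of modulus 1 and orthogonal rows. An {\sl affine family} \cite{TZ} is a set of complex Hadamard matrices of the form $\{(H_{va}e^{iR_{va}}):R\in\mathcal R\}$, where $\mathcal R$ is a linear space of real matrices. Its dimension is $\dim\mathcal R$, so phases of rows and columns are counted.

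\begin{theorem}\label{thm:affine}
An affine family of complex Hadamard matrices of order $n$ has dimension at most $(1+\varphi(n))n\leqslant n+\frac12n\log_2n$. Equality is attained whenever $n$ is a power of two.
\end{theorem}

Our last result limits what a classification of the underlying graphs could achieve. Periodic families are introduced in Definition \ref{def:periodic}.

\begin{theorem}\label{thm:hard}
Let $k\geqslant9$.
\begin{enumerate}
\item[$(1)$] It is NP-complete to decide whether a connected $k$-regular graph has an orthogonal signature.
\item[$(2)$] No algorithm decides whether a given doubly periodic family of $k$-regular graphs has a member with an orthogonal signature.
\end{enumerate}
\end{theorem}

We prove Theorem \ref{thm:affine} in Section \ref{sec:gen}, Theorem \ref{thm:count} in Section \ref{sec:count} and Theorem \ref{thm:hard} in Section \ref{sec:hard}. Section \ref{sec:thoughts} lists what remains open.

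\subsection{Background and motivation}

Every signature of a $k$-regular graph has spectral radius at least $\sqrt k$, and the orthogonal ones attain this value. They therefore mark the extreme case of the signing problem of Bilu and Linial \cite{BL}. An orthogonal signature of the hypercube is also the key to Huang's proof of the Sensitivity Conjecture \cite{Hu}.

Belardo, Cioab\u{a}, Koolen and Wang \cite{Bel} asked which connected graphs have an orthogonal signature. See \cite{CN} for recent work on cube-like graphs. For $k\leqslant5$ the question can be answered in polynomial time, by the classifications above and the isomorphism test of Luks \cite{Lu}. Theorem \ref{thm:hard} shows that there is no such answer for $k\geqslant9$ unless $\mathrm{P}=\mathrm{NP}$. Related signing problems for weighted symmetric matrices were shown to be NP-complete in \cite{CC}.

Weighing matrices of weight at most 5 are classified in \cite{CRS,HM}. At the other extreme, Ferber, Jain and Zhao \cite{FJZ} bounded the number of Hadamard matrices. Our bounds concern fixed weight and large order, and they do not improve that result. We know of no earlier asymptotic enumeration for a fixed weight above 5. Affine families attaining the bound in Theorem \ref{thm:affine} are well known \cite{Di,TZ}, and the new part is the upper bound.

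Several ideas come from elsewhere. Generating a graph by closing 4-cycles is an instance of weak saturation \cite{Bo}. Counting structures through small generating sets parallels the bound on sofic dimension by cost \cite{DKP}. The potential in Theorem \ref{thm:gen} is in the spirit of the lower bounds of Morgenstern \cite{Mo} and Ailon \cite{Ai} for computing the Fourier transform, although our matrices are not assumed to come from a circuit. The construction in Lemma \ref{lem:lower} is of the same kind as Craigen's weaving \cite{Cr}.

\subsection{Preliminaries}

We write $N_v$ for the neighborhood of $v$ and put $\lambda(u,v)=(A^2)_{uv}$, so that orthogonality means $\lambda(u,v)=0$ for $u\neq v$. {\sl Switching} at a vertex negates its row and column. As in \cite{LMT}, an {\sl orthogonal ensemble} is a disjoint union of orthogonal signed graphs of one degree.

The function $\varphi$ is nonnegative, increasing and concave, and $\varphi(2x)=\varphi(x)+\frac12$. Hence
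\begin{equation}\label{eq:phi}
\varphi(a)+\varphi(b)\leqslant2\varphi\Bigl(\frac{a+b}2\Bigr)=2\varphi(a+b)-1\qquad(a,b\geqslant1).
\end{equation}

\subsection{Weighing matrices}\label{sec:weigh}

A square matrix $W$ over $\{0,1,-1\}$ with $WW^T=kI$ is a {\sl weighing matrix} of {\sl weight} $k$. Its {\sl bipartite signed graph} has matrix $\left[\begin{smallmatrix}0&W\\W^T&0\end{smallmatrix}\right]$. This is an orthogonal ensemble of degree $k$, and every bipartite ensemble arises in this way. We call $W$ {\sl connected} if this graph is connected. Two connected examples, of weights 2 and 3, are
\begin{equation}\label{eq:gates}
\begin{bmatrix}1&1\\1&-1\end{bmatrix}\qquad\text{and}\qquad
\begin{bmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{bmatrix}.
\end{equation}

\subsection{Products of signed graphs}

If $\Gamma$ is orthogonal of degree $k$, then the signed graph $\Gamma\square K_2$ with matrix $\left[\begin{smallmatrix}A&I\\I&-A\end{smallmatrix}\right]$ is orthogonal of degree $k+1$. It is bipartite if $\Gamma$ is.

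\begin{lemma}\label{lem:box}
A connected graph $G$ has an orthogonal signature if and only if $G\square K_2$ has one.
\end{lemma}

\begin{proof}
One direction is the construction above. For the other, note that the common neighbors of two distinct vertices in one copy of $G$ all lie in that copy. So an orthogonal signature of $G\square K_2$ restricts to one of $G$.
\end{proof}

\section{Generating sets}\label{sec:gen}

Two orthogonal rows cannot overlap in exactly one column, so the support of an orthogonal matrix contains many rectangles. We show that these rectangles recover the whole support from a small part of it.

\subsection{Matrices with orthogonal rows}

\begin{definition}
Let $U$ be a complex matrix whose rows are nonzero and pairwise orthogonal, and let $S_v$ be the support of row $v$. A {\sl position} is a pair $(v,a)$ with $a\in S_v$. A {\sl cell structure} consists, for each pair $\{u,v\}$ of distinct rows, of a partition of $S_u\cap S_v$ into {\sl cells} $Z$ with
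\[
\sum_{a\in Z}U_{ua}\overline{U_{va}}=0.
\]
A {\sl rectangle} is a set $\{u,v\}\times\{a,b\}$, where $a\neq b$ lie in one cell of $\{u,v\}$. A set of positions is {\sl generating} if all positions can be obtained from it by repeatedly adding the fourth corner of a rectangle whose other three corners are present.
\end{definition}

One cell structure is always available: take each nonempty $S_u\cap S_v$ as a single cell. We use this one unless we say otherwise.

\begin{theorem}\label{thm:gen}
Let $U$ be as above, with $n$ columns, $q$ positions and any cell structure. For every real $s\geqslant1$ there is a generating set of size at most
\[
(1+\varphi(s))\,n+q/s.
\]
If no row has more than $s$ nonzero entries, the term $q/s$ may be omitted.
\end{theorem}

\begin{proof}
A {\sl piece} is a pair $(v,C)$ with $\varnothing\neq C\subseteq S_v$. Its size is $|C|$, and it covers the positions $\{v\}\times C$. We maintain a collection of pieces with two properties.
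\begin{itemize}
\item[(i)] Distinct pieces in the same row are disjoint.
\item[(ii)] For pieces $(v,C)$ and $(u,D)$ with $u\neq v$, the set $C\cap D$ is a union of cells of $\{u,v\}$.
\end{itemize}
To a piece $(v,C)$ associate the vector that agrees with row $v$ on $C$ and vanishes elsewhere. By (i) and (ii), these nonzero vectors are pairwise orthogonal. Thus \emph{such a collection has at most $n$ pieces}.

Start with the pieces $(v,S_v)$ and with $F=\varnothing$. While pieces remain, take a \emph{largest} piece $(v,C)$. Form the hypergraph on $C$ whose edges are the cells of $\{u,v\}$ contained in $C\cap D$, where $(u,D)$ runs over the current pieces with $u\neq v$. Then perform one of two moves.
\begin{itemize}
\item {\sl Split.} If the hypergraph is disconnected, partition $C$ into nonempty sets $C'$ and $C''$ so that no edge meets both. Replace $(v,C)$ by $(v,C')$ and $(v,C'')$.
\item {\sl Delete.} If it is connected, add one position of $(v,C)$ to $F$ and remove the piece.
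\end{itemize}
Both moves preserve (i) and (ii). The process ends, since each deletion uncovers a position and at most $n-1$ splits can occur in succession.

We claim that the final set $F$ is generating. Suppose that $(v,C)$ is deleted and that all positions covered by the other current pieces are present. If $a$ and $b$ lie in one edge of the hypergraph and $(v,a)$ is present, then a rectangle supplies $(v,b)$. The hypergraph is connected, so the position added to $F$ yields all of $\{v\}\times C$. Splits do not change the set of covered positions. The claim follows by induction on the moves in reverse order.

It remains to count the deletions. The deleted pieces cover disjoint sets of positions, so at most $q/s$ of them have size greater than $s$. There are none if no row has more than $s$ nonzero entries.

Consider the first moment at which all pieces have size at most $s$, and let $t\leqslant n$ be their number. Introduce $n-t$ {\sl tokens}, each of size $s$. From now on, a deleted piece becomes a token of the same size, and each split discards one token. The total number of pieces and tokens stays equal to $n$. A token is available for every split, because there are at most $n$ pieces after the split and hence at most $n-1$ before it. Moreover, \emph{every token is at least as large as every current piece}, since we only delete largest pieces and pieces never grow.

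Let $\Phi$ be the sum of $\varphi(\text{size})$ over all pieces and tokens. Initially $\Phi\leqslant n\varphi(s)$, and always $\Phi\geqslant0$. A deletion leaves $\Phi$ unchanged. A split into parts of sizes $a$ and $b$ removes a piece of size $a+b$ and a token of size at least $a+b$. By \eqref{eq:phi}, it lowers $\Phi$ by at least
\[
2\varphi(a+b)-\varphi(a)-\varphi(b)\geqslant1.
\]
So at most $n\varphi(s)$ further splits occur. The number of further deletions is $t$ plus the number of these splits, which is at most $(1+\varphi(s))n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Let the family be given by $H$ and $\mathcal R$. For rows $u\neq v$, put columns $a$ and $b$ in the same cell if $R_{ua}-R_{va}=R_{ub}-R_{vb}$ for all $R\in\mathcal R$. We have
\[
\sum_aH_{ua}\overline{H_{va}}\,e^{i(R_{ua}-R_{va})}=0\qquad\text{for all }R\in\mathcal R.
\]
Distinct characters of the additive group $\mathcal R$ are linearly independent, so the sum of $H_{ua}\overline{H_{va}}$ over each cell is zero. This is therefore a cell structure for $H$. If $R\in\mathcal R$ vanishes at three corners of a rectangle, it vanishes at the fourth. So $R$ is determined by its values on a generating set, and Theorem \ref{thm:gen} with $s=n$ gives the bound.

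For equality we use the doubling construction \cite{Di}. Let $H_1$ and $H_2$ range independently over an affine family of order $n$ and dimension $r$, and let $D$ range over the diagonal unitary matrices. The matrices $\left[\begin{smallmatrix}H_1&H_2\\DH_1&-DH_2\end{smallmatrix}\right]$ form an affine family of order $2n$ and dimension $2r+n$. Starting from $n=r=1$, we obtain dimension $2^m(1+m/2)$ in order $2^m$.
\end{proof}

\subsection{Orthogonal signed graphs}

A set of edges {\sl generates} a graph if all edges can be obtained from it by repeatedly adding an edge that forms a 4-cycle with three edges already present. The positions of a weighing matrix are the edges of its bipartite graph, and its rectangles are 4-cycles. So Theorem \ref{thm:gen} gives the following.

\begin{corollary}\label{cor:bip}
A bipartite orthogonal ensemble of degree $k$ on $n$ vertices is generated by at most $\frac12(1+\varphi(k))n$ edges. \qed
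\end{corollary}

For a nonbipartite graph, applying Theorem \ref{thm:gen} to $A$ loses a factor of two. We recover it by applying the theorem to a random set of about $n/\sqrt k$ rows, and showing that the remaining edges are cheap.

Fix an orthogonal signed graph of degree $k$ on $n$ vertices, a vertex $v$ and a set $T$ of vertices. The {\sl $T$-classes} of $v$ are the parts of the finest partition of $N_v$ in which $N_u\cap N_v$ lies within one part for every $u\in T\setminus\{v\}$. A class is {\sl open} if it is disjoint from $T$. Let $\kappa(v,T)$ be the number of open classes. It does not depend on whether $v\in T$.

\begin{lemma}\label{lem:classes}
For every set $T$ and every vertex $v$,
\begin{align}
\sum_{u\in T}\kappa(u,T)&\leqslant n,\label{eq:sum}\\
\sum_{u\notin T\cup\{v\}}\bigl(\kappa(v,T)-\kappa(v,T\cup\{u\})\bigr)&\geqslant\tfrac12\sqrt k\;\kappa(v,T).\label{eq:drop}
\end{align}
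\end{lemma}

\begin{proof}
For $C\subseteq N_v$, let $x_{v,C}$ agree with row $v$ of $A$ on $C$ and vanish elsewhere. Let $u\neq u'$ lie in $T$, and let $C$ and $C'$ be $T$-classes of $u$ and $u'$. Then $C\cap C'$ is either empty or all of $N_u\cap N_{u'}$. So the vectors $x_{u,C}$, with $u\in T$ and $C$ a $T$-class of $u$, are pairwise orthogonal. This proves \eqref{eq:sum}.

Let $C$ be an open class of $v$. Say that $u\neq v$ {\sl cuts} $C$ if $N_u\cap N_v$ meets $C$ and is not contained in $C$. Such a vertex is not in $T$. We count these vertices with the uncertainty principle, as in \cite{DS}. The vector $y=Ax_{v,C}$ has $\|y\|^2=k|C|$, and its entries have absolute value at most $|C|$. So it has at least $k/|C|$ nonzero entries. If $u\neq v$ does not cut $C$, then $y_u$ is either an empty sum or $\lambda(u,v)$, and so $y_u=0$. Hence at least $k/|C|-1$ vertices cut $C$.

Now take $u\notin T\cup\{v\}$. Let $\alpha_u$ be the number of open classes cut by $u$. Let $\beta_u=1$ if $u$ lies in an open class, and $\beta_u=0$ otherwise. We claim that adding $u$ to $T$ lowers $\kappa(v,T)$ by at least $(\alpha_u+\beta_u)/2$. This is clear if $\alpha_u=0$. Otherwise the classes cut by $u$ merge into one. If the merged class is not open, the decrease is at least $\alpha_u\geqslant(\alpha_u+1)/2$. If it is open, then $\alpha_u\geqslant2$ and the decrease is $\alpha_u-1+\beta_u$. This proves the claim.

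Finally, each open class $C$ contributes at least $k/|C|-1+|C|\geqslant2\sqrt k-1\geqslant\sqrt k$ to $\sum_u(\alpha_u+\beta_u)$. This gives \eqref{eq:drop}.
\end{proof}

\begin{theorem}\label{thm:general}
An orthogonal signed graph of degree $k$ on $n$ vertices is generated by at most $(\frac14\log_2k+4)n$ edges.
\end{theorem}

\begin{proof}
Give the vertices independent uniform times $\tau_v\in[0,1]$. Put $T_\theta=\{v:\tau_v<\theta\}$ and $\theta_0=1/\sqrt k$.

First apply Theorem \ref{thm:gen}, with $s=\sqrt k$, to the rows of $A$ indexed by $T_{\theta_0}$. A rectangle corresponds to a 4-cycle, so we obtain a set of edges from which all edges meeting $T_{\theta_0}$ can be generated. Here $q=k|T_{\theta_0}|$ has expectation $n\sqrt k$. The expected size of the set is thus at most $(2+\varphi(\sqrt k))n\leqslant(2+\frac14\log_2k)n$.

Next treat the remaining vertices $v$ in order of time, and add one edge from $v$ to each of its open $T_{\tau_v}$-classes. Suppose that all edges meeting $T_{\tau_v}$ are present. Then every class contains a vertex $a$ for which $va$ is present. If $a$ and $b$ have a common neighbor $u\in T_{\tau_v}$ and $b\in N_v\setminus\{a\}$, the 4-cycle $vaub$ supplies $vb$. So all edges at $v$ are generated, and by induction so is the whole graph.

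The expected number of edges added in the second stage is $\int_{\theta_0}^1f(\theta)\,d\theta$, where $f(\theta)=\sum_v\E\,\kappa(v,T_\theta)$. The event $v\in T_\theta$ is independent of $\kappa(v,T_\theta)$, so \eqref{eq:sum} gives $\theta f(\theta)\leqslant n$. Differentiating with respect to the inclusion probability and using \eqref{eq:drop}, we get for $\theta<1$
\[
f'(\theta)=\frac1{1-\theta}\sum_v\E\sum_{u\notin T_\theta\cup\{v\}}\bigl(\kappa(v,T_\theta\cup\{u\})-\kappa(v,T_\theta)\bigr)\leqslant-\tfrac12\sqrt k\,f(\theta).
\]
Hence $f(\theta)\leqslant n\sqrt k\,e^{-\sqrt k(\theta-\theta_0)/2}$ for $\theta\geqslant\theta_0$, and the integral is at most $2n$. Some choice of times does at least as well as the expectation.
\end{proof}

\section{The number of orthogonal signed graphs}\label{sec:count}

The next lemma converts generating sets into upper bounds.

\begin{lemma}\label{lem:encode}
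Consider the $k$-regular signed graphs on $\{1,\dots,n\}$ that are generated by at most $gn$ edges. There are at most $e^{O(n)}n^{gn}$ of them, and the connected ones lie in at most $e^{O(n)}n^{(g-1)n}$ switching classes.
\end{lemma}

\begin{proof}
Fix a generating set $F$ with $|F|\leqslant gn$ and an order in which the other edges can be added. Number the edges at each vertex from 1 to $k$. For each vertex $v$ and each edge $vw$, record the number of this edge at $w$ and one further symbol. If $vw\in F$, the symbol says whether $v<w$. Otherwise it is the triple of numbers that describes a path from $v$ to $w$ along three earlier edges. Finally, go through the edges $vw\in F$ with $v<w$, ordered by $v$ and then by their number at $v$, and list the ends $w$.

These data determine the edges of $F$ and their numbers at both ends. They then determine each further edge in turn. So there are at most $(k(k^3+2))^{kn}n^{gn}$ underlying graphs, each with $2^{kn/2}$ signatures.

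A connected $k$-regular graph has at most $n(k!)^n$ automorphisms, as one sees by choosing the images of the vertices along a search tree. It therefore has at least $n!/(n(k!)^n)=e^{-O(n)}n^n$ labelled copies. The second statement follows.
\end{proof}

For the lower bounds we multiply block-diagonal weighing matrices whose blocks are placed as freely as possible.

\begin{lemma}\label{lem:lower}
Let $k=p_1\cdots p_m$, and suppose that for each $j$ there is a connected weighing matrix $U_j$ of weight $p_j$ and order $d_j$. Put $\gamma=\sum_j(1-1/d_j)$. Then
\[
w_k(n)\geqslant e^{-O(n)}n^{(1+\gamma)n}
\]
for all large $n$ divisible by every $d_j$, and $b_k\geqslant\frac12(\gamma-1)$. The implied constant may depend on the $U_j$.
\end{lemma}

\begin{proof}
The permutation matrices give $w_1(n)\geqslant n!$. For the first statement it is thus enough to show that
\begin{equation}\label{eq:step}
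w_{p\ell}(n)\geqslant e^{-O(n)}n^{(1-1/d)n}\,w_\ell(n)
\end{equation}
whenever $U$ is a connected weighing matrix of weight $p$ and order $d$, and $n$ is a large multiple of $d$.

Let $W$ have order $n$ and weight $\ell$. Call a partition $\mathcal P$ of its rows into sets of size $d$ {\sl admissible} if the rows in each part have pairwise disjoint supports. Let $U_{\mathcal P}$ be the matrix of order $n$ with a copy of $U$ on each part, the indices being taken in increasing order. Then $U_{\mathcal P}W$ has entries in $\{0,1,-1\}$, so it is a weighing matrix of weight $p\ell$.

To count admissible partitions, divide the rows into $d$ groups of size $n/d$. Start with the rows of the first group as singletons, and distribute each further group among the parts by a perfect matching. The support of a row meets those of at most $\ell^2$ others. So at each stage the bipartite graph of allowed choices has minimum degree at least $n/d-d\ell^2$, and it has a perfect matching when $n$ is large. M.~Hall \cite{Ha} proved that a bipartite graph with a perfect matching and minimum degree $\delta$ has at least $\delta!$ perfect matchings. This gives at least $((n/d-d\ell^2)!)^{d-1}\geqslant e^{-O(n)}n^{(1-1/d)n}$ admissible partitions.

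Conversely, fix $W'=U_{\mathcal P}W$. If two rows of $U_{\mathcal P}$ have intersecting supports, so do the same two rows of $W'$. Since $U$ is connected, every row is within distance $2d$ of the first row of its part in the bipartite graph of $W'$. That graph has bounded degree, so there are at most $e^{O(n)}$ possibilities for $\mathcal P$. Each of them determines $W=p^{-1}U_{\mathcal P}^TW'$. This proves \eqref{eq:step}.

A switching class on $2n$ vertices contains at most $2^{2n}(2n)!$ matrices. So the bipartite ensembles of degree $k$ on $2n$ vertices form at least $e^{-O(n)}n^{(\gamma-1)n}$ classes. Now let $b>b_k$. There is a constant $K$ with $B_k(t)\leqslant K^tt^{bt}$ for all $t$. The class of an ensemble is determined by the orders and classes of its components, so there are at most $(2K)^{2n}(2n)^{2bn}$ such classes. Hence $2b\geqslant\gamma-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
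Part (1) follows from Corollary \ref{cor:bip} and Lemma \ref{lem:encode}. For the bound on $w_k(n)$, apply them to the bipartite signed graphs on $2n$ vertices. Part (3) follows from Theorem \ref{thm:general} and Lemma \ref{lem:encode}.

For (2), apply Lemma \ref{lem:lower} to the matrices in \eqref{eq:gates}. Each factor 2 contributes $\frac12$ to $\gamma$, and a factor 3 contributes $\frac34$. So $\gamma=m/2$ for $k=2^m$, and $\gamma=m/2+\frac34$ for $k=3\cdot2^m$. In both cases $\gamma=\varphi(k)$.

For (4), the classifications \cite{MK,LMT} show that $N_k(n)$ is bounded when $k\leqslant5$. Next, let $\Gamma$ have degree $k$ and $n$ vertices. We can recover $\Gamma$ from $\Gamma\square K_2$ by deleting one of at most $(k+1)^{2n}$ perfect matchings and choosing a component. So $B_{k+1}(2n)\geqslant e^{-O(n)}B_k(n)$, and $b_{k+1}\geqslant b_k/2$. Since $b_6=\frac18$, we have $b_k>0$ for all $k\geqslant6$.
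\end{proof}

\section{Graphs with an orthogonal signature}\label{sec:hard}

For a graph $L$, let $L[K_2]$ be obtained by replacing each vertex with two adjacent vertices and each edge with a copy of $K_{2,2}$. When $L$ is a cycle, this is the underlying graph of the 5-regular family $T_n^+$ in \cite{LMT}. We consider the case in which $L$ is 4-regular, so that $L[K_2]$ is 9-regular.

\subsection{A coloring problem}

Call a red--blue coloring of the edges of $L$ {\sl good} if each color class is a spanning union of vertex-disjoint 4-cycles.

\begin{lemma}\label{lem:double}
Let $L$ be a connected $4$-regular bipartite graph. Then $L[K_2]$ has an orthogonal signature if and only if $L$ has a good coloring.
\end{lemma}

\begin{proof}
After switching, we may assume that the edge inside each pair is positive. Put $X=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$. Ordering the pairs by the bipartition of $L$, we have
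\[
A=\begin{bmatrix}I\otimes X&M\\M^T&I\otimes X\end{bmatrix},
\]
where $M$ is square, with a $2\times2$ block $M_{uv}$ of signs for each edge $uv$ of $L$ and zeros elsewhere. Thus $A^2=9I$ if and only if $MM^T=8I$ and $XM_{uv}+M_{uv}X=0$ for every edge $uv$.

Let $e=(1,1)^T$ and $f=(1,-1)^T$. The sign matrices that anticommute with $X$ are $\pm ef^T$ and $\pm fe^T$. Color $uv$ red in the first case and blue in the second, and record the signs in matrices $W_1$ and $W_2$. Then $M=W_1\otimes ef^T+W_2\otimes fe^T$, and so
\[
MM^T=2W_1W_1^T\otimes ee^T+2W_2W_2^T\otimes ff^T.
\]
The matrices $ee^T$ and $ff^T$ are linearly independent and have sum $2I$. Hence $MM^T=8I$ if and only if $W_1$ and $W_2$ are weighing matrices of weight 2.

In such a matrix, two rows that share a column share both of their columns. So its bipartite graph is a disjoint union of 4-cycles. Conversely, every such union carries a weighing matrix, obtained by making one edge of each cycle negative.
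\end{proof}

A {\sl system} $\Sigma$ is a list of {\sl clauses}, each a set of four Boolean variables. A {\sl solution} makes exactly two variables true in every clause. The complement of a solution is again a solution. By listing each clause twice, we may assume that every variable occurs at least twice.

\begin{definition}
The bipartite graph $L(\Sigma)$ is built as follows.
\begin{itemize}
\item For each clause $c$, each $\varepsilon\in\{+,-\}$ and each $j\in\{1,2\}$, take two vertices $p_{c,\varepsilon,j}$ and $p'_{c,\varepsilon,j}$. For each $x\in c$, take a {\sl link} $z_{x,c,\varepsilon,j}$ adjacent to both.
\item For each variable $x$, occurring in the clauses $c_1,\dots,c_\ell$, take vertices $y_{x,1},\dots,y_{x,2\ell}$, with indices modulo $2\ell$. For all $i$ and $j$, join $z_{x,c_i,+,j}$ to $y_{x,2i-1}$ and $y_{x,2i}$, and join $z_{x,c_i,-,j}$ to $y_{x,2i}$ and $y_{x,2i+1}$.
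\end{itemize}
This graph is 4-regular, and the links form one side of the bipartition. It is connected if the hypergraph of clauses is connected.
\end{definition}

\begin{lemma}\label{lem:gadget}
The graph $L(\Sigma)$ has a good coloring if and only if $\Sigma$ has a solution.
\end{lemma}

\begin{proof}
Two links with the same $(c,\varepsilon,j)$ belong to different variables, so they have no common $y$-neighbor. Two links with different $(c,\varepsilon,j)$ can only have $y$-vertices as common neighbors. As $2\ell\geqslant4$, they have two of them only if they have the same $(x,c,\varepsilon)$. Hence each edge at a $y$-vertex lies in exactly one 4-cycle, namely a cycle $Q_{x,c,\varepsilon}$ through $z_{x,c,\varepsilon,1}$ and $z_{x,c,\varepsilon,2}$.

In a good coloring, each $Q_{x,c,\varepsilon}$ is therefore monochromatic. Consecutive cycles of this kind share a $y$-vertex, so their colors alternate. Thus all the cycles $Q_{x,c,+}$ of the variable $x$ have one color, and all the cycles $Q_{x,c,-}$ have the other. Declare $x$ true if the former are red. A link has two edges of each color, so the edge from $z_{x,c,+,1}$ to $p_{c,+,1}$ is blue exactly when $x$ is true. The vertex $p_{c,+,1}$ has two blue edges, so $c$ has two true variables.

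Conversely, given a solution, color the cycles $Q_{x,c,\varepsilon}$ by the same rule. Give the two remaining edges at each link the opposite color. For each $(c,\varepsilon,j)$, two of the four links then form a red 4-cycle with $p_{c,\varepsilon,j}$ and $p'_{c,\varepsilon,j}$, and the other two form a blue one. The coloring is good.
\end{proof}

\subsection{NP-completeness and undecidability}

We use two results of Schaefer \cite{Sc} about conditions of the form ``exactly one of $x,y,z$ is true'', which we call {\sl triples}. It is NP-complete to decide whether a list of triples can be satisfied. Also, every Boolean condition on finitely many variables can be expressed by a list of triples, using auxiliary variables.

We also need to express equality. If $a,b,c$ are new variables, the clauses $\{x,a,b,c\}$ and $\{x',a,b,c\}$ can be satisfied together exactly when $x=x'$. In particular, a repeated variable in a triple can be replaced by a new variable that is forced to equal it.

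\begin{proof}[Proof of Theorem \ref{thm:hard}\,$(1)$]
The problem is in NP. Given a list of triples, form a system $\Sigma$ by adding the same new variable $t$ to each triple. By complementation, $\Sigma$ has a solution if and only if it has one with $t$ true. This happens if and only if the triples can be satisfied. The variable $t$ also makes $L(\Sigma)$ connected. By Lemmas \ref{lem:double} and \ref{lem:gadget}, the 9-regular graph $L(\Sigma)[K_2]$ has an orthogonal signature exactly when the triples can be satisfied. For $k>9$, apply Lemma \ref{lem:box} $k-9$ times.
\end{proof}

\begin{corollary}
For $k\geqslant9$, it is NP-hard to distinguish the $k$-regular graphs that have a signature of spectral radius $\sqrt k$ from those whose signatures all have spectral radius at least $\sqrt{k+1}$.
\end{corollary}

\begin{proof}
If $A^2\neq kI$, then $A^2$ has a principal submatrix $\left[\begin{smallmatrix}k&a\\a&k\end{smallmatrix}\right]$ with $|a|\geqslant1$. So $A^2$ has an eigenvalue at least $k+1$.
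\end{proof}

The families $T_n$ and $T_n^+$ of \cite{LMT} repeat a fixed pattern around a cycle. We now repeat a pattern around a torus.

\begin{definition}\label{def:periodic}
A {\sl doubly periodic family} is specified by a finite set $S$ and a set $E\subseteq S\times S\times\{-1,0,1\}^2$. Its members are the graphs $G_m$, $m\geqslant3$, on $S\times\Z_m^2$, in which $(s,u)$ is joined to $(s',u+h)$ for all $(s,s',h)\in E$ and all $u\in\Z_m^2$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:hard}\,$(2)$]
A Wang tile is a unit square with colored sides. In a tiling, tiles are placed by translation and touching sides must have equal colors. Gurevich and Koryakov \cite{GK} proved that no algorithm decides whether a finite set of Wang tiles has a doubly periodic tiling. Such a tiling exists if and only if the set tiles $\Z_m^2$ for some $m\geqslant3$.

Given a tile set, we define a system $\Sigma_m$. Each site $u\in\Z_m^2$ has one variable for each tile and a further variable $t_u$. Consider the condition that exactly one tile is chosen at $u$ and that it matches the tiles chosen at $u+(1,0)$ and $u+(0,1)$. Express this by triples, with auxiliary variables belonging to $u$, and add $t_u$ to each triple. Use the equality clauses to force $t_u=t_{u+(1,0)}$ and $t_u=t_{u+(0,1)}$. Make the same choices at every site and for every $m$.

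In a solution all the $t_u$ are equal, and after complementation they are true. So $\Sigma_m$ has a solution if and only if the tile set tiles $\Z_m^2$.

Order the clauses containing each variable in a translation-invariant way. Assign each $y$-vertex of $L(\Sigma_m)$ to the site of its variable, and each other vertex to the site of its clause. The graphs $L(\Sigma_m)[K_2]$ are then connected and form a doubly periodic family, whose specification can be computed from the tile set. By Lemmas \ref{lem:double} and \ref{lem:gadget}, some member has an orthogonal signature if and only if a doubly periodic tiling exists. This settles $k=9$. Products with $K_2$ preserve double periodicity, so Lemma \ref{lem:box} gives the remaining degrees.
\end{proof}

\section{Some thoughts on the remaining cases}\label{sec:thoughts}

For $k=2^m$ and $k=3\cdot2^m$, Theorem \ref{thm:count} determines $b_k$ exactly, but it determines $c_k$ only up to an absolute additive constant. We have not been able to decide whether $c_k=b_k$.

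For other degrees the bounds can be far apart. Signed hypercubes give connected weighing matrices of every weight. So Lemma \ref{lem:lower} yields $b_k\geqslant\frac14\Omega(k)-\frac12$, where $\Omega(k)$ counts the prime factors of $k$ with multiplicity. The upper bound takes no account of this factorization. We do not know whether $b_k$ tends to infinity along the primes.

Finally, recognizing the graphs with an orthogonal signature takes polynomial time for $k\leqslant5$ and is NP-complete for $k\geqslant9$. Our arguments do not settle $k=6,7,8$.

\section*{Statement of AI usage.}
The results and text of this paper were produced by Claude, an AI system. No proof relies on a computer calculation.

\end{document}
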